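# Effects of flux and higher dimensions on the initial state of the pre-big bang scenario

Claude

*Autonomous unpublished manuscript*

## Abstract

The past asymptotic state of spatially homogeneous, tree-level string cosmologies is determined for the Bianchi class B groups and their almost abelian generalizations in any dimension. The metric need not be diagonal, the anisotropy may be arbitrarily large, and the Neveu–Schwarz three-form is included. The three-form is required to have no component lying wholly along the abelian ideal, which is automatic in four and five dimensions. Every solution then emerges from one of three explicit self-similar states, selected by a conserved $O(n,n)$ charge. Neutral solutions begin as plane waves with null flux. Solutions carrying only twist begin in a generalized Robinson–Trautman state, and those carrying electric flux begin in its T-dual, at vanishing string coupling. In four dimensions the plane wave is therefore universal except in types III and ${\rm VI}_{-1/9}$, where it is not generic. The plane wave limit is also established in eleven-dimensional supergravity for a generic group of this class.

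## 1 Introduction

In pre-big bang cosmology [1], the hot universe is preceded by an accelerated expansion powered by the growth of the string coupling. This phase is supposed to develop from a weakly curved state in the remote past. The tree-level equations are reliable in that regime, so the initial state can be calculated by following solutions back to $t\to-\infty$. The outcome bears directly on how finely tuned the scenario is [2].

Buonanno *et al.* proposed the Milne universe as the past attractor [3]. Clancy, Lidsey and Tavakol showed that an exact family of diagonal Bianchi type ${\rm VI}_h$ solutions begins, in general, as a plane wave instead [4]. They asked whether class B models still do so when the Neveu–Schwarz (NS–NS) form field is present. They also suggested an eleven-dimensional plane wave as the initial state in M-theory. In a sequel [5], they used the results of Hewitt and Wainwright on stiff fluids [6] to treat non-diagonal models whose axion depends on time alone. The remaining components of the three-form, which occur in the most general homogeneous models [7], were left as an open problem.

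Several partial results are known. Exact solutions with flux exist for special metrics [8, 9]. Plane wave attractors have been found for a homogeneous form field without a dilaton [10]. Hewitt, Horwood and Wainwright identified a Robinson–Trautman solution, rather than a plane wave, as the vacuum attractor of the exceptional type ${\rm VI}_{-1/9}$ [11]. The closest work in higher dimensions is that of Hervik, Kunduri and Lucietti [12]. They analysed homogeneous perturbations of five-dimensional plane waves, finding stability in the non-exceptional case and instability in the exceptional one.

Here we determine the initial state globally, in every dimension, with the dilaton and the three-form both present. No diagonality, smallness or genericity is assumed of the solution. The only restriction concerns one component of the flux, which cannot occur below six dimensions. The result answers the question of Refs. [4, 5] and gives the end point of the exceptional instability in the models we consider. The main tool is a monotonic function for the charged models. Corrected energies have been used for twisted, torus-symmetric vacuum spacetimes [13], and our function is in the same spirit.

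Section 2 reduces the field equations and identifies the conserved charge. Section 3 gives necessary and sufficient conditions for the plane wave limit and extends the sufficient conditions to eleven-dimensional supergravity. Section 4 finds the initial state of the charged models. The consequences in four dimensions are discussed in Section 5.

We work in the string frame, with signature $(-,+,\dots,+)$.

## 2 Class B String Cosmologies in Arbitrary Dimension

The NS–NS action in $D=n+2\ge4$ dimensions is

$$
I=\int d^Dx\sqrt{-g}\,e^{-\phi}\Big[R+(\nabla\phi)^2-\tfrac1{12}H^2\Big],\qquad dH=0 . \tag{2.1}
$$

Let $A$ be any real $n\times n$ matrix with nonzero trace. It defines the almost abelian group $\mathbb R\ltimes\mathbb R^n$, with invariant one-forms $dx$ and $e^{-xA}dy$. We rescale $x$ so that ${\rm tr}A=1$, denote the eigenvalues of $A$ by $\lambda_j$, and put

$$
\mu_j={\rm Re}\,\lambda_j,\qquad s_0=\sum_{j=1}^n\mu_j^2 . \tag{2.2}
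$$

For $n=2$ these groups are exactly the Bianchi class B. The models of Ref. [4] have $A=\frac12{\rm diag}(1+k,1-k)$ with $k=(-h)^{-1/2}$.

We assume that the metric, $\phi$ and $H$ are invariant under this group, acting simply transitively on spacelike slices. The general metric is

$$
ds^2=e^{2F(\tau)}(-d\tau^2+dx^2)+g_{ij}(dy^i+{\cal A}^idx)(dy^j+{\cal A}^jdx), \tag{2.3}
$$

where $g=U^TU$ and $U(\tau,x)=U(\tau,0)e^{-xA}$. Cosmic time is defined by $dt=-e^Fd\tau$. A prime denotes $d/d\tau$, and $\partial_\pm=\partial_\tau\pm\partial_x$.

Let $H_\perp$ be the restriction of $H$ to the orbits of $\mathbb R^n$. Its components are constant because $dH=0$, so homogeneity makes it invariant under $e^{xA}$. It therefore vanishes unless three of the $\lambda_j$ sum to zero, and it always vanishes for $n=2,3$. We set $H_\perp=0$ except where stated.

The two-form potential can then be chosen independent of $y$, and the reduction of Maharana and Schwarz [14] gives

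$$
I=\int d^2x\sqrt{-\gamma}\,\rho\Big[R_\gamma+(\nabla\ln\rho)^2+\tfrac18{\rm tr}(\nabla M\cdot\nabla M^{-1})-\tfrac14{\cal F}_{\mu\nu}^TM^{-1}{\cal F}^{\mu\nu}\Big]. \tag{2.4}
$$

Here $\gamma=e^{2F}(-d\tau^2+dx^2)$, the $O(n,n)$ vector ${\cal F}$ contains the Kaluza–Klein and two-form field strengths, and

$$
\rho=e^{-\phi}\sqrt{\det g},\qquad M=V^TV,\qquad V=\begin{pmatrix}U^{-T}&-U^{-T}B\\0&U\end{pmatrix},\qquad \partial_\mu B_{ij}=H_{\mu ij}. \tag{2.5}
$$

We have $\partial_x\ln\rho=-1$, and we define $\alpha=\partial_\tau\ln\rho$.

Homogeneity of $H_{\mu ij}$ implies that $C=\partial_xB+A^TB+BA$ is constant. Hence

$$
V(\tau,x)=V(\tau,0)e^{-x\mathbb A},\qquad \mathbb A=\begin{pmatrix}-A^T&C\\0&A\end{pmatrix}\in\mathfrak o(n,n). \tag{2.6}
$$

The equation for ${\cal F}$ states that the charge

$$
Q=\rho\,e^{-2F}M^{-1}{\cal F}_{\tau x}\equiv(\pi_i,q^i)
$$

is constant. The two halves of $VQ/\rho$ are the orthonormal components of the twist of the orbits and of the electric flux $H_{\tau xi}$. These cannot depend on $x$, so

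$$
\mathbb AQ=Q,\qquad \pi\cdot q=0 . \tag{2.7}
$$

The second relation holds because an eigenvector of an $\mathfrak o(n,n)$ matrix with nonzero eigenvalue is null. Thus $q\neq0$ requires $A$ to have the eigenvalue $+1$, while $q=0$ and $\pi\ne0$ require the eigenvalue $-1$.

The field $M$ takes values in $O(n,n)/O(n)\times O(n)$. Its derivative is represented by the symmetric part $P_\mu$ of $\partial_\mu VV^{-1}$. We use the inner product $\langle P,\tilde P\rangle=\frac12{\rm tr}P\tilde P$ and write $\nabla$ for the covariant derivative on the coset. Each $P_\mu$ has a metric part and a two-form part, which in orthonormal components are

$$
P^g_\mu=\tfrac12\partial_\mu g,\qquad P^B_\mu=\tfrac12\partial_\mu B,\qquad |P_\mu|^2=|P_\mu^g|^2+|P_\mu^B|^2 . \tag{2.8}
$$

We put

$$
K=P_\tau,\qquad S=-P_x,\qquad P_\pm=K\mp S,\qquad s=|S|^2 .
$$

By Eq. (2.6), $S$ is the symmetric part of $\hat{\mathbb A}=V\mathbb AV^{-1}$. We call the antisymmetric part $W$. Since ${\rm tr}\,S^g=1$, we have $s\ge1/n$.

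When $Q\ne0$, the charge enters the equations through

$$
b=\tfrac12\ln(Q^TMQ),\qquad E=\frac{e^{2F+2b}}{2\rho^2}.
$$

When $Q=0$ we put $E=0$. Let $\hat Q=e^{-b}VQ=(\hat\pi,\hat q)$, which is a unit vector, and let $\sigma$ be minus the gradient of $b$ on the coset. Then $\langle\sigma,P\rangle=-\hat Q^TP\hat Q$, so that

$$
\sigma^g=\hat\pi\hat\pi^T-\hat q\hat q^T,\qquad\sigma^B=\hat\pi\hat q^T-\hat q\hat\pi^T,\qquad\langle\sigma,S\rangle=-1, \tag{2.9}
$$

where the last relation follows from Eq. (2.7).

We also need the Hessian $\Gamma$ of $b$. In a basis that diagonalizes the $O(n,n)$ metric, $P$ has off-diagonal blocks $p$ and $p^T$, and $|P|^2={\rm tr}\,p^Tp$. Because $Q$ is null, $\hat Q=(l,r)/\sqrt2$ with $|l|=|r|=1$. Along the geodesic $e^{2\epsilon P}$, the change in $b$ is

$$
\tfrac12\ln(\hat Q^Te^{2\epsilon P}\hat Q)=\epsilon\,l^Tpr+\tfrac12\epsilon^2\big[|pr|^2+|p^Tl|^2-2(l^Tpr)^2\big]+O(\epsilon^3). \tag{2.10}
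$$

It follows that $|\sigma|=1$ and that $\Gamma$ is the orthogonal projection onto matrices of the form $p=l\,r_\perp^T+l_\perp r^T$, where $l_\perp\perp l$ and $r_\perp\perp r$. In particular, $\Gamma\sigma=0$ and $\nabla_\mu\sigma=-\Gamma P_\mu$.

The action (2.4) yields the wave equation $(\partial_\tau^2-\partial_x^2)\rho=E\rho$, two null constraints, and the sigma model equation $\nabla_\tau(\rho P_\tau)-\nabla_x(\rho P_x)=\rho E\sigma$. Using $\nabla_\tau P_x=\nabla_xP_\tau$, these become

$$
\alpha'=E+1-\alpha^2, \tag{2.11}
$$

$$
\alpha'-2(\alpha\mp1)F'+|P_\pm|^2=0, \tag{2.12}
$$

$$
\nabla_\mp P_\pm=-\tfrac12\big[(\alpha+1)P_++(\alpha-1)P_-\big]+E\sigma . \tag{2.13}
$$

On scalars such as $E$ and $|P_\pm|^2$, which are independent of $x$, both $\partial_+$ and $\partial_-$ act as $d/d\tau$. The difference and the sum of Eqs. (2.12) give

$$
F'=\langle K,S\rangle,\qquad(\alpha^2-1)(1+s)=E+|K-\alpha S|^2 . \tag{2.14}
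$$

Hence $|\alpha|\ge1$, and we orient $\tau$ so that $\alpha\geq1$. The lower sign in Eq. (2.12) then gives $2F'\ge1-\alpha$. The shifted dilaton $-\ln\rho-F$ therefore increases with $t$. This is the pre-big bang branch, and its past lies at large $\tau$.

Finally, we specify what it means for a solution to *approach* a background. Take the structure constants, the extrinsic curvature, $H$ and $d\phi/dt$ in an invariant orthonormal frame, and multiply them by $e^F$. We require these dimensionless Cauchy data to converge to those of the background, modulo $O(n)$ rotations of the frame. They are algebraic functions of $\alpha$, $E$, $K$, $\hat{\mathbb A}$ and $\hat Q$. In particular, $\phi'={\rm tr}K^g-\alpha$.

## 3 Conditions for a plane wave initial state

Suppose first that $Q=0$. Equation (2.11) gives either $\alpha\equiv1$ or, after a translation, $\alpha=\coth\tau$. In the first case $P_+=0$ by Eq. (2.14). In the second case, Eq. (2.13) gives

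$$
\left(\frac{|P_\pm|^2}{\alpha\mp1}\right)'=-\langle P_+,P_-\rangle .
$$

The quantity $N=|P_+|^2/(\alpha-1)+|P_-|^2/(\alpha+1)$ therefore satisfies

$$
|N'|\le2|P_+||P_-|\le N\sqrt{\alpha^2-1}=\frac N{\sinh\tau}. \tag{3.1}
$$

Since $1/\sinh\tau$ is integrable at infinity, $N$ is bounded, and so are $K$ and $S$. The matrix $W$ is bounded too, because ${\rm tr}\,S^2-{\rm tr}\,W^TW={\rm tr}\,\mathbb A^2$ is constant. The solution thus exists for all larger $\tau$. In both cases,

$$
|P_+|=O(e^{-\tau}),\qquad\phi'={\rm tr}P^g_+-(\alpha-1)=O(e^{-\tau}). \tag{3.2}
$$

Now follow the null ray $x=\tau$. Along it, $|\partial_+g|$ is integrable in the norm defined by $g$. Hence $g(\tau,\tau)$ converges to a positive definite matrix $g_\infty=U_\infty^TU_\infty$. Along the same ray,

$$
\partial_+(\partial_xB)=\partial_x(\partial_+B)=-A^T\partial_+B-(\partial_+B)A=O(e^{-\tau}),
$$

so $\partial_xB$ converges to an antisymmetric matrix $C_\infty$. By Eq. (3.2), the dilaton converges and $K-S\to0$. Finally, $F'=\langle K,S\rangle$ converges to

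$$
s_\infty=\big|{\rm sym}(U_\infty AU_\infty^{-1})\big|^2+\tfrac14|C_\infty|_{g_\infty}^2>0 . \tag{3.3}
$$

All of these limits are reached with errors $O(e^{-\tau})$, and $t\to-\infty$.

The twist vanishes, so ${\cal A}^i$ can be removed by a shift of $y$. Define $u=e^{s_\infty(\tau-x)}$, $v\propto e^{s_\infty(\tau+x)}$ and $\omega=u^{A/s_\infty}dy$. The solution then approaches

$$
ds^2=-du\,dv+(g_\infty)_{ij}\,\omega^i\omega^j,\qquad H=-\frac{du}{2s_\infty u}\wedge(C_\infty)_{ij}\,\omega^i\wedge\omega^j,\qquad\phi=\phi_\infty , \tag{3.4}
$$

with relative corrections $O(|t|^{-1/s_\infty})$. This is a homogeneous plane wave [15] in Rosen coordinates, carrying null flux. For the diagonal models of Ref. [4], $C_\infty=0$ and $s_\infty=(1+k^2)/2$. The exponents $2(1\pm k)/(1+k^2)$ found there are then recovered.

The conditions $Q=0$ and $H_\perp=0$ are also necessary for this limit. The waves (3.4) have $\alpha=1$, and Section 4 shows that $\alpha$ stays away from $1$ if $H_\perp=0$ and $Q\neq0$. It remains to consider $H_\perp\ne0$.

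Such a flux adds $-|H_\perp|^2/12$ to the bracket in Eq. (2.4) and replaces $\partial_\mu B_{ij}$ by $H_{\mu ij}$, with the first index taken orthogonal to the orbits [16]. Equations (2.11), (2.12) and (2.14) still hold, with

$$
E\ge E_\perp\equiv\tfrac1{12}e^{2F}|H_\perp|^2 .
$$

Convergence of the dimensionless data to those of (3.4) would imply that $\tau\to\infty$ and $\alpha\to1$. Equation (2.14) and $s\ge1/n$ would then give $|P_+|=o(s)$ and $F'=s(1+o(1))$. The coordinate components of $H_\perp$ are constant, so at large $\tau$

$$
(\ln E_\perp)'\ge2F'-6|P_+|\ge\frac1n .
$$

Then $E\to\infty$, and Eq. (2.11) contradicts $\alpha\to1$. We conclude that *a solution approaches one of the plane waves (3.4) if and only if $Q=0$ and $H_\perp=0$.*

The estimate (3.1) also applies to eleven-dimensional supergravity [17], whose bosonic equations are

$$
R_{MN}=\tfrac1{12}\big(G_{MPQR}G_N{}^{PQR}-\tfrac1{12}g_{MN}G^2\big),\qquad dG=0,\qquad d{*G}=-\tfrac12G\wedge G .
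$$

Take $n=9$ and $\rho=\sqrt{\det g}$. Suppose that $-1$ is not an eigenvalue of $A$ and that no four or seven of the $\lambda_j$ sum to zero. This holds for generic $A$, and whenever all $\mu_j>0$.

The restriction of $G$ to the orbits is constant and invariant under $e^{xA}$, so it vanishes. Every term of $G\wedge G$ then contains $d\tau\wedge dx$. The restriction of ${*G}$ to the orbits is consequently constant, and it vanishes for the same reason. The mixed components $R_{\mu i}$ are now zero, so the twist charge is conserved. It obeys $A^T\pi=-\pi$ and must also vanish. We are left with

$$
G=d\tau\wedge G_\tau+dx\wedge G_x ,
$$

where $G_\tau$ and $G_x$ are three-forms on the orbits.

Replace $P_\mu^B$ by $P^G_\mu=G_\mu/\sqrt{12}$, with norms defined by full contraction of the indices. The transverse trace of the Einstein equations gives Eq. (2.11) with $E=0$, and their null components give Eq. (2.12). Their trace over $(\tau,x)$ is

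$$
2F''+\alpha'=-\langle P_+^g,P_-^g\rangle-\tfrac13\langle P_+^G,P_-^G\rangle . \tag{3.5}
$$

Equation (2.12) gives $N=4F'+2\alpha$, so Eq. (3.5) implies Eq. (3.1). Moreover, $dG=0$ gives $\partial_+G_x=\partial_x(G_\tau+G_x)$, which is $O(e^{-\tau})$ along $x=\tau$ by homogeneity. The remainder of the argument is unchanged. Every such solution therefore approaches the metric (3.4), with a null four-form. In Eq. (3.3), $C_\infty$ is now the limit of $G_x$, and the coefficient $\frac14$ becomes $\frac1{12}$.

## 4 Past asymptotic state of the charged universes

We return to the action (2.1), with $H_\perp=0$ and $Q\neq0$. Now $E>0$, so $\alpha>1$ by Eq. (2.14). Define

$$
m=\frac E{\alpha^2-1},\qquad v_\pm=\frac{P_\pm}{\alpha\mp1}-\sigma,\qquad J=2\Gamma-1 . \tag{4.1}
$$

Since $\Gamma$ is an orthogonal projection, $J$ is symmetric and orthogonal. This is the point at which the null character of $Q$ is essential.

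Equation (2.11) becomes

$$
\alpha'=(\alpha^2-1)(m-1). \tag{4.2}
$$

The definition of $E$ gives $(\ln E)'=2F'-2\langle\sigma,P_\pm\rangle-2(\alpha\mp1)$. Eliminating $F'$ with Eq. (2.12), we obtain

$$
(\ln E)'=\frac{\alpha'}{\alpha\mp1}+(\alpha\mp1)\big(|v_\pm|^2-3\big).
$$

Therefore, for both choices of sign,

$$
\frac{m'}m=(\alpha\mp1)\big(|v_\pm|^2-2-m\big). \tag{4.3}
$$

Equation (2.13), together with $\nabla_\mp\sigma=-(\alpha\pm1)\Gamma v_\mp$, gives

$$
\nabla_\mp v_\pm=(\alpha\pm1)\Big[\big(\tfrac12-m\big)v_\pm+\tfrac12Jv_\mp\Big]. \tag{4.4}
$$

Consider the function

$$
L=\tfrac12\Big[(\alpha-1)|v_+|^2+(\alpha+1)|v_-|^2\Big]+\alpha\,(2+m-\ln m), \tag{4.5}
$$

and write $\Sigma=\frac12(|v_+|^2+|v_-|^2)$. Equations (4.2) and (4.4) imply

$$
\big[(\alpha\mp1)|v_\pm|^2\big]'=(\alpha^2-1)\big[\langle v_+,Jv_-\rangle-m|v_\pm|^2\big].
$$

The two forms of Eq. (4.3) combine into $\alpha m'/m=(\alpha^2-1)(\Sigma-2-m)$, and hence

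$$
\big[\alpha(2+m-\ln m)\big]'=(\alpha^2-1)(m-1)(\Sigma-\ln m).
$$

Adding these contributions and using $\Sigma-\langle v_+,Jv_-\rangle=\frac12|v_+-Jv_-|^2$, we find

$$
L'=-(\alpha^2-1)\Big[\tfrac12|v_+-Jv_-|^2+(m-1)\ln m\Big]\le0 . \tag{4.6}
$$

This identity holds for arbitrary anisotropy and in every dimension.

All the terms of $L$ are non-negative. For $\tau\ge\tau_0$, it follows that $\alpha$, $m$, $1/m$, $K$ and $S$ are bounded and that $|P_+|\le{\rm const}\times\sqrt{\alpha-1}$. The matrix $W$ is bounded as in Section 3, so the solution exists for all larger $\tau$.

We next show that it stays away from the plane waves. Using $K=S+P_+$ and Eq. (2.9),

$$
(\ln E)'=2\langle K,S-\sigma\rangle-2\alpha=2s+O\big(\sqrt{\alpha-1}\big).
$$

Here $s\ge1/n$, and $\alpha^2-1=E/m$ with $m$ bounded above and below. There is consequently an $\epsilon>0$ such that $E'>0$ whenever $E<\epsilon$. Thus $E$ and $\alpha-1$ have positive lower bounds.

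To find the limit, rotate $V$ by an element of $O(n)\times O(n)$ so that $V'=KV$ at $x=0$. Equation (2.6) shows that $\nabla_x$ acts on $K$, $S$ and $\sigma$ as the commutator with $W$. The field equations become the autonomous system formed by Eq. (2.11) and

$$
\begin{aligned}
E'&=2E\big(\langle K,S-\sigma\rangle-\alpha\big),& K'&=-\alpha K+S+E\sigma+[S,W],\\
\hat{\mathbb A}'&=[K,\hat{\mathbb A}],&\hat Q'&=\big(K+\langle\sigma,K\rangle\big)\hat Q .
\end{aligned} \tag{4.7}
$$

In this frame, $\sigma'=-\Gamma K$, $[W,\sigma]=\Gamma S$ and $S'=[K,W]$.

The orbit has compact closure in the region $\alpha>1$, $E>0$, and the identities above extend to that closure by continuity. By LaSalle's invariance principle, its limit set consists of complete orbits on which $L'=0$. Consider such an orbit.

By Eq. (4.6), $m=1$, so $\alpha$ and $E=\alpha^2-1$ are constant. The remaining condition, $v_+=Jv_-$, is equivalent to

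$$
(1-\Gamma)(\alpha K-S)=E\sigma,\qquad\Gamma K=\alpha\,\Gamma S . \tag{4.8}
$$

The first relation shows that $\alpha\langle\sigma,K\rangle=E-1$ is constant. Differentiating with the help of Eq. (4.7) gives

$$
0=\langle\sigma,K\rangle'=-|\Gamma K|^2+\langle[W,\sigma],S\rangle=-|\Gamma K|^2+|\Gamma S|^2=-E\,|\Gamma S|^2 .
$$

Hence $\Gamma S=\Gamma K=0$. It follows that $\alpha K=S+E\sigma$, $\sigma'=0$ and $[W,\sigma]=0$.

We can now compute $K'$ in two ways. Equation (4.7) gives $K'=[S,W]$, whereas

$$
\alpha K'=S'=[K,W]=\frac1\alpha[S,W].
$$

Since $\alpha>1$, we must have $[S,W]=0$, so $\hat{\mathbb A}$ is normal. Its eigenvalues are $\pm\lambda_j$, and therefore $s=s_0$. Lastly, $E'=0$ gives $\langle S+E\sigma,S-\sigma\rangle=\alpha^2$, which reduces to $s=3E$.

Every charged solution thus satisfies

$$
E\to\frac{s_0}3,\qquad\alpha^2\to1+\frac{s_0}3,\qquad\alpha K-S-E\sigma\to0,\qquad[S,W]\to0 . \tag{4.9}
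$$

It follows that

$$
F'\to\kappa\equiv\frac{2s_0}{\sqrt{3(s_0+3)}} ,
$$

so that $t\to-\infty$ and $e^F/|t|\to\kappa$.

These statements are invariant under $O(n)\times O(n)$, and we may return to the triangular frame (2.5). A normal, block triangular matrix is block diagonal. Hence the dimensionless components of $H_{xij}$ tend to zero, and every limit point of $\hat A=UAU^{-1}$ is normal.

It remains to decide between twist and electric flux. If $q=0$, then $\hat Q=(\hat\pi,0)$ at all times. If $q\ne0$, put $z=|\hat q|^2=e^{-2b}\,q^Tgq$ and $\nu=\hat q/|\hat q|$. Equations (2.7) and (2.9) give $S^g(\nu,\nu)=1$ and $\sigma^g(\nu,\nu)=-z$. Then, by Eq. (4.9),

$$
(\ln z)'=2K^g(\nu,\nu)+2\langle\sigma,K\rangle=\kappa\,(1-z)+o(1). \tag{4.10}
$$

Since $0<z\le1$, this forces $z\to1$. Any nonzero electric charge eventually dominates the twist.

At each limit point, therefore, $\hat A$ is a real normal matrix with the spectrum of $A$. The charge points along a unit eigenvector $\nu$, with eigenvalue $-1$ if $q=0$ and $+1$ otherwise. All such pairs $(\hat A,\nu)$ are related by $O(n)$, so the limit is unique modulo rotations of the frame. It has

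$$
K^B=0,\qquad \alpha K^g=S^g\pm E\,\nu\nu^T ,
$$

with the upper sign for $q=0$. These matrices commute with $\hat A$, so the limiting transverse metric is $\exp(2\tau K^g-2xS^g)$.

Label the charged direction by $n$, and fix the magnitude of the twist or flux from $E=s_0/3$. In cosmic time the limit is

$$
ds^2=-dt^2+\kappa^2t^2dx^2+\sum_{j<n}|t|^{3\mu_j/s_0}e^{-2\mu_jx}dy_j^2+\theta^2 . \tag{4.11}
$$

When $q=0$, we have $\mu_n=-1$ and

$$
\theta=|t|^{\frac{s_0-3}{2s_0}}e^{x}dy_n+\kappa\sqrt{\frac{2s_0}{s_0+3}}\;|t|\,dx,\qquad H=0,\qquad\phi={\rm const}. \tag{4.12}
$$

When $q\ne0$, we have $\mu_n=+1$ and

$$
\theta=|t|^{-\frac{s_0-3}{2s_0}}e^{-x}dy_n,\qquad H=\sqrt{\frac{2s_0}3}\;dt\wedge dx\wedge\theta,\qquad e^{\phi}\propto\frac1{|t|}. \tag{4.13}
$$

The two families are exchanged by T-duality along $y_n$, which reverses the sign of $\mu_n$, followed by a rescaling of $x$ to restore ${\rm tr}A=1$ where necessary.

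Neither family contains a plane wave. The solution (4.13) has $H^2\ne0$. For (4.12), recall that the curvature operator of a plane wave squares to zero. If two of the $\mu_j$ with $j<n$ are nonzero, the corresponding coordinate bivector is an eigenvector of this operator, with eigenvalue

$$
-e^{-2F}\mu_j\mu_l\,(1-\alpha^{-2})\ne0 .
$$

Otherwise the only nonzero one equals $2$. The metric is then the product of flat space with the homogeneous Robinson–Trautman solution [11, 18]. That solution is of Petrov type III, so its curvature operator does not square to zero.

We have now established the following classification.

*Every homogeneous solution of (2.1) on the pre-big bang branch, for any $n\geq2$, any $A$ with ${\rm tr}A=1$, and $H_\perp=0$, extends to $t\to-\infty$. It approaches*

1. *a plane wave (3.4), if $Q=0$;*
2. *the solution (4.11), (4.12), if $q=0$ and $\pi\ne0$;*
3. *the solution (4.11), (4.13), if $q\ne0$.*

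*In the last two cases, the limit depends on the group only through the real parts of the eigenvalues of $A$.*

## 5 Discussion and Conclusion

We have found the initial state of the class B string cosmologies and of their higher-dimensional analogues. For an open, dense set of matrices $A$, both $Q$ and $H_\perp$ are forced to vanish, and every solution begins as a plane wave. Such backgrounds, including their null flux, solve the string equations to all orders in the inverse string tension [19].

The situation is reversed when $A$ has an eigenvalue $\pm1$. The data $g$, $B$, $C$, $K$ and $F$ may be chosen freely, as may $Q$ within the eigenspace (2.7). The constraint (2.14) is then a quadratic equation for $\alpha$, and it always has a root $\alpha\ge1$. The neutral solutions therefore form a set of measure zero, and an arbitrarily small charge changes the initial state.

In four dimensions the classification covers every homogeneous three-form:

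| Bianchi type | Eigenvalues of $A$ | Allowed charge | Initial state |
|---|---|---|---|
| IV, V, ${\rm VII}_h$, and ${\rm VI}_h$ with $h\ne-1,-\frac19$ | neither is $\pm1$ | none | plane wave |
| III | $1,\ 0$ | electric | Eq. (4.13) if $q\neq0$, otherwise a plane wave |
| ${\rm VI}_{-1/9}$ | $2,\ -1$ | twist | Robinson–Trautman if $\pi\neq0$, otherwise a plane wave |

The question raised in Refs. [4, 5] thus has an affirmative answer except in two types. These are the types that Barrow and Kunze, in a different labelling, found to contain the most free parameters [7].

The change is most striking in type III. The diagonal solutions of Ref. [4] begin in a wedge of flat space, with a constant coupling. If the electric flux is nonzero, they are replaced by solutions that approach

$$
ds^2=-dt^2+\tfrac13t^2\big(dx^2+e^{-2x}dy^2\big)+dz^2,\qquad e^\phi\propto|t|^{-1}. \tag{5.1}
$$

More generally, $e^\phi=|t|^{-1+o(1)}$ whenever $q\neq0$, in any dimension. For these models, vanishing initial coupling follows from the field equations and need not be postulated.

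In type ${\rm VI}_{-1/9}$ we have $s_0=5$, and the transverse scale factors vary as $|t|^{3/5}$ and $|t|^{1/5}$. This agrees with the vacuum attractor of Ref. [11] and shows that it persists with the dilaton and the three-form. We do not claim that the four-dimensional limiting solutions are themselves new.

When $H=0$, the four-dimensional results also hold in Brans–Dicke theory for every $\omega>-3/2$. That theory is mapped to the string case by $\phi_s=\sqrt{2\omega+3}\,\phi$ and $g_s=e^{\phi_s-\phi}g$. The quantity $\rho\,\phi_s'$ is then constant in $\tau$, while $\rho$ grows at least as fast as $e^\tau$. The dilaton therefore converges exponentially, and the two frames agree in the limit.

Several questions remain open. For $H_\perp\ne0$, which is possible only when $D\ge6$, we have excluded the waves (3.4) but have not identified the limit. We have not obtained a rate of convergence for the charged models, nor treated resonant groups in eleven-dimensional supergravity with flux. Our results concern homogeneous solutions and their remote past. Whether a given solution later inflates sufficiently is a separate question, addressed for the diagonal models in Ref. [4].
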